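\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,sectsty}
\usepackage{hyperref}
\allsectionsfont{\centering}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathrm{T}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{que}{Question}

\begin{document}
\title{Relatively random reals can be chosen degree invariantly up to a summable error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a countable Borel equivalence relation, and attach a Lebesgue null set to each point in a Borel way.
We show that some Borel function avoids these null sets and sends $E$-equivalent points to sequences that differ in only $O(n^{9/10}\log^2 n)$ of their first $n$ bits.
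In particular, a real that is random relative to $x$ can be chosen Turing invariantly modulo the summable ideal, so Martin measure is not $E_2$-ergodic.
The same statement with an exponent below $1/2$ would refute Martin's conjecture; that case is left open.
\end{abstract}

\tableofcontents

\section{Introduction}

We write $\equiv_\T$ for Turing equivalence and $\mu$ for Lebesgue measure on $2^\omega$, and we call a real \emph{$x$-random} if it is Martin-L\"of random relative to $x$.
The following question is a test case for Martin's conjecture.

\begin{que}\label{question}
Is there a Borel function $f:2^\omega\to2^\omega$ such that $f(x)$ is always $x$-random, and $f(x)$ and $f(y)$ differ in only finitely many bits whenever $x\equiv_\T y$?
\end{que}

\begin{df}
A \emph{homomorphism} between equivalence relations is a function that sends equivalent points to equivalent points.
A \emph{cone} is a set of the form $\{x: x\ge_\T a\}$.
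Martin measure is \emph{$F$-ergodic} if every Borel homomorphism from $\equiv_\T$ to $F$ maps some cone into a single $F$-class.
Identifying elements of $2^\omega$ with subsets of $\omega$, let
\[
z\mathrel{E_0}z' \iff z\triangle z'\text{ is finite},\qquad\qquad
z\mathrel{E_2}z' \iff \sum_{n\in z\triangle z'}\frac1{n+1}<\infty .
\]
\end{df}

Part I of Martin's conjecture predicts that a Borel homomorphism $f$ from $\equiv_\T$ to itself either has constant degree on a cone or satisfies $f(x)\ge_\T x$ on a cone.
A function as in Question \ref{question} would do neither, since only $K$-trivial reals $x$ are computable from $x$-random reals \cite{HNS}.
Slaman and Steel \cite{SS} proved Part I in 1988 for uniformly invariant functions and for regressive functions.
Lutz and Siskind \cite{LS} proved it for order-preserving functions.
The obvious candidate for a counterexample is Chaitin's $x\mapsto\Omega^x$, but Downey, Hirschfeldt, Miller and Nies \cite{DHMN} showed that it is never degree invariant.
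Thomas \cite{Thomas} derived the $E_0$-ergodicity of Martin measure from the conjecture; no proof of this without the conjecture is known.

Two recent theorems restrict what a counterexample could look like. The first builds on work of Steifer.

\begin{thm}[Kjos-Hanssen, see {\cite[Lemma 1.6]{Liu}}]\label{KH}
Let $f$ be a Borel homomorphism from $\equiv_\T$ to itself and let $a\in2^\omega$.
Either $f(a\oplus z)$ has the same degree for almost all $z$, or $f(a\oplus z)\ge_\T a\oplus z$ for almost all $z$.
\end{thm}

\begin{thm}[Liu {\cite[Theorem 1.12]{Liu}}]\label{Liu}
Let $f:2^\omega\to\omega^\omega$ be a Borel homomorphism from $\equiv_\T$ to eventual equality.
There is a single function that, for all $x$ in some cone, eventually dominates every function computable from $f(x)$.
\end{thm}

Theorem \ref{Liu} gives Question \ref{question} a negative answer if ``random'' is replaced by ``generic''.
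For randomness our result points the other way.
Theorem \ref{turing} shows that the answer is positive if $E_0$ is replaced by $E_2$, and hence that Martin measure is not $E_2$-ergodic.
The relation $E_2$ is a minimal step beyond the countable relations: by Hjorth \cite{Hjorth}, a Borel equivalence relation strictly below it under Borel reducibility is reducible to a countable one.
As far as we know, no Borel choice of relatively random reals was previously known to be degree invariant even modulo sets of density zero.

We do not answer Question \ref{question} as stated.
Section \ref{lowering} shows that it is equivalent to lowering the exponent in Theorem \ref{turing} below $1/2$.
Section \ref{slices} shows that the first alternative of Theorem \ref{KH} holds for every Borel homomorphism to $E_2$, so that this alternative does not by itself force constancy on a cone.

The proof derandomizes a shared sequence of coin tosses with a potential function, in the tradition of pessimistic estimators \cite{Raghavan}.
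Each bit is chosen by combining four classical devices: total variation smoothing \cite{ROF}, bootstrap percolation \cite{CLR}, a mass transport count \cite{BLPS}, and the Hahn--Banach argument from the theory of invariant means \cite{Day}.

\section{Markov kernel setup}

Fix a Borel equivalence relation $E\subseteq X\times X$ with countable classes on a standard Borel space $X$.
By the Lusin--Novikov theorem \cite[18.10]{Kechris}, $E$ is the union of the graphs of Borel functions $\varphi_0,\varphi_1,\ldots$ on $X$.
Thus summing a Borel function over $E$-classes gives a Borel function, which we use without comment.
Let $\mathcal B(X)$ and $\mathcal B(E)$ be the Banach spaces of bounded real Borel functions on $X$ and $E$, with the supremum norm.

\begin{df}
A \emph{flow} is a function $t\in\mathcal B(E)$ with $t(x,y)=-t(y,x)$.
A \emph{kernel} is a Borel function $p:E\to[0,1]$ with $\sum_{y} p(x,y)=1$ for all $x$, where $y$ ranges over the class of $x$.
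Given a kernel, $F\in\mathcal B(E)$ and $u\in\mathcal B(X)$, let
\[
\avg F(x)=\sum_y p(x,y)F(x,y),\qquad Pu(x)=\sum_y p(x,y)u(y).
\]
\end{df}

A kernel $p$ is fixed until the end of Section \ref{bit}. It is not assumed to be symmetric or reversible.

\begin{df}
A \emph{mean} is a positive linear functional $M$ on $\mathcal B(X)$ with $M(1)=1$.
It is \emph{$\eta$-balanced} if $|M\avg t|\le\eta\|t\|$ for every flow $t$.
\end{df}

\begin{lem}\label{duality}
Let $B\subseteq E$ be Borel and let $\delta,\eta>0$.
If $M\avg{\one_B}<\delta$ for every $\eta$-balanced mean $M$, then there is a flow $t$ with $\|t\|\le1/\eta$ and
\[
\avg{\one_B+t}(x)\le\delta\qquad\text{for all }x.
\]
\end{lem}
\begin{proof}
Otherwise the convex set
\[
\mathcal C=\{\avg{\one_B+t}: t\text{ is a flow and }\|t\|\le 1/\eta\}
\]
is disjoint from the open convex set $\mathcal O=\{h\in\mathcal B(X):\sup h<\delta\}$.
By the Hahn--Banach theorem there is a nonzero linear functional $M$ with $M(h)\le M(h')$ for all $h\in\mathcal O$ and $h'\in\mathcal C$.
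If $h\ge0$ then all negative multiples of $h$ lie in $\mathcal O$, so $M(h)\ge0$.
After rescaling, $M$ is therefore a mean.
Every constant below $\delta$ lies in $\mathcal O$, so
\[
M\avg{\one_B}+M\avg t\ge\delta\qquad\text{for all flows $t$ with }\|t\|\le1/\eta .
\]
Since $M\avg{\one_B}\le1$, applying this to $t$ and $-t$ gives $|M\avg t|\le1$.
Hence $M$ is $\eta$-balanced, and the case $t=0$ contradicts the hypothesis.
\end{proof}

\begin{df}
Let $0\le k<L$ and $x\in X$.
Let $\mathbb P^k_x$ be the law of the path $(X_0,\dots,X_{L-1})$ in which $X_k=x$, and $(X_k,X_{k+1},\dots,X_{L-1})$ and $(X_k,X_{k-1},\dots,X_0)$ are independent Markov chains with kernel $p$.
For a mean $M$ and a Borel set $S\subseteq X^L$ let
\[
Q_k(S)=M\bigl(x\mapsto \mathbb P^k_x(S)\bigr).
\]
\end{df}

\begin{lem}\label{reroot}
If $M$ is $\eta$-balanced then $|Q_k(S)-Q_0(S)|\le k\eta$.
\end{lem}
\begin{proof}
Let $k<L-1$.
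Let $F(x,y)$ be the probability of $S$ when $(X_k,\dots,X_0)$ and $(X_{k+1},\dots,X_{L-1})$ are independent chains started at $x$ and $y$ respectively. Then
\[
\mathbb P_x^k(S)-\mathbb P_x^{k+1}(S)=\sum_y p(x,y)\bigl(F(x,y)-F(y,x)\bigr).
\]
The function $F(x,y)-F(y,x)$ is a flow of norm at most $1$, so $|Q_k(S)-Q_{k+1}(S)|\le\eta$.
\end{proof}

\section{Bootstrap percolation has few close calls}

We shall need to split $X$ roughly according to the sign of a function $v$, without separating many pairs on which $v$ is almost constant.
The set $\{v>0\}$ will not do, because $v$ may fluctuate slightly around $0$.
Instead we let each point that has been admitted lower the threshold for the points around it.

\begin{df}
Let $v\in\mathcal B(X)$, $A\subseteq X$ and $q>0$.
If $(x,y)\in E$ and
\[
x\in A,\qquad y\notin A,\qquad v(x)-v(y)<1/q,
\]
then both $(x,y)$ and $(y,x)$ are \emph{close calls}.
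\end{df}

\begin{thm}\label{bootstrap}
Let $v\in\mathcal B(X)$ and let $q\ge2$ be an integer.
There is a Borel set $A\subseteq X$ such that
\begin{enumerate}[(i)]
\item $v>-1$ on $A$ and $v\le0$ off $A$;
\item the set $B$ of close calls satisfies $M\avg{\one_B}\le 41/q$ for every $q^{-4}$-balanced mean $M$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $L=q^3$, $\eta=q^{-4}$ and $K=\frac1L\sum_{j<L}P^j$. Define
\[
A_0=\emptyset,\qquad A_{i+1}=\{x: v(x)+K\one_{A_i}(x)>0\},\qquad A=\bigcup_i A_i .
\]
The sets $A_i$ increase, by induction.
Let $u=K\one_A$, so that $0\le u\le 1$.
By monotone convergence,
\begin{equation}\label{fixed}
A=\{x: v(x)+u(x)>0\},
\end{equation}
which gives (i).

For $x\in A$ let $r(x)$ be the least $i$ with $x\in A_{i+1}$.
Thus $A\setminus A_{r(x)}$ consists of the points $y\in A$ with $r(y)\ge r(x)$.
Consider the Borel set
\[
W=\{x\in A: K\one_{A\setminus A_{r(x)}}(x)\le 2/q\}
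\]
of points that were almost the last in their neighborhood to be admitted.
Fix an $\eta$-balanced mean $M$. We claim that
\begin{equation}\label{W}
M(\one_W)\le 17/q .
\end{equation}

Given a path $(X_0,\dots,X_{L-1})$, call an index $k$ \emph{late} if $X_k\in A$ and
\begin{equation}\label{count}
\bigl|\{l<L: X_l\in A\text{ and } r(X_l)\ge r(X_k)\}\bigr|\le 8L/q .
\end{equation}
No path has more than $8L/q$ late indices.
Indeed, if $k$ is a late index with $r(X_k)$ least, then the set in \eqref{count} contains every late index.
Writing $S_k$ for the set of paths in which $k$ is late, we get
\[
\sum_{k<L}Q_0(S_k)\le 8L/q .
\]
On the other hand, if $x\in W$ then the expected size of the set in \eqref{count} under $\mathbb P^k_x$ is
\[
\sum_{l<L}P^{|l-k|}\one_{A\setminus A_{r(x)}}(x)\le 2L\cdot K\one_{A\setminus A_{r(x)}}(x)\le 4L/q .
\]
So $\mathbb P_x^k(S_k)\ge1/2$ by Markov's inequality, and hence $Q_k(S_k)\ge M(\one_W)/2$.
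By Lemma \ref{reroot},
\[
\frac{8L}q\ \ge\ \sum_{k<L}\Bigl(\frac{M(\one_W)}2-k\eta\Bigr)\ \ge\ \frac L2\bigl(M(\one_W)-L\eta\bigr).
\]
Since $L\eta=1/q$, this proves \eqref{W}.

Next we show that $u$ varies little. Let $D(x,y)=u(x)-u(y)$. Then
\[
D(x,y)^2=\bigl(u(y)^2-u(x)^2\bigr)+2u(x)D(x,y).
\]
The first term on the right is a flow of norm at most $1$.
Also $\avg D=u-Pu=(\one_A-P^L\one_A)/L$, so $|\avg D|\le 1/L$.
Therefore $M\avg{D^2}\le\eta+2/L\le 3/q^3$, and so
\begin{equation}\label{smooth}
M\avg{\one_{\{D>1/q\}}}\le 3/q .
\end{equation}

Finally let $B^+$ be the set of close calls $(x,y)$ with $x\in A$.
Suppose $(x,y)\in B^+$ and $D(x,y)\le1/q$.
We have $v(x)+K\one_{A_{r(x)}}(x)>0$ by the definition of $r$, and $v(y)+u(y)\le0$ by \eqref{fixed}. Hence
\[
K\one_{A\setminus A_{r(x)}}(x)<u(x)+v(x)\le D(x,y)+v(x)-v(y)<2/q ,
\]
so $x\in W$.
By \eqref{W} and \eqref{smooth}, $M\avg{\one_{B^+}}\le20/q$.
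The set $B\setminus B^+$ is obtained by reversing the pairs in $B^+$, so $\one_{B\setminus B^+}-\one_{B^+}$ is a flow of norm at most $1$.
Thus $M\avg{\one_B}\le 40/q+\eta\le41/q$.
\end{proof}

\section{Choosing one bit}\label{bit}

Think of $g(x)$ below as a stake that an opponent at $x$ has placed on the next sign $b(x)$.
We want to keep his winnings small and also to keep neighbors in agreement.
The flow $t$ allows the cost of doing so to be moved between neighbors.

\begin{lem}\label{relax}
Let $g\in\mathcal B(X)$, $q>0$ and $\theta(a)=\max(-1,\min(1,qa))$.
There is a $v\in\mathcal B(X)$ such that for all $x$,
\begin{equation}\label{equation}
\frac{v(x)}q+g(x)+\sum_y p(x,y)\,\theta\bigl(v(x)-v(y)\bigr)=0 .
\end{equation}
\end{lem}
\begin{proof}
Let $R(v)(x)$ be the left side of \eqref{equation}, let $\kappa=(q+1/q)^{-1}$, and let $\Phi(v)=v-\kappa R(v)$.
Since $\theta$ is nondecreasing and $q$-Lipschitz, $v\le v'$ implies
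\[
R(v')-R(v)\le (q+1/q)(v'-v),
\]
and hence $\Phi(v)\le\Phi(v')$.
For a constant $a$ we have $\Phi(v+a)=\Phi(v)+(1-\kappa/q)a$.
Together these facts give $\|\Phi(v)-\Phi(v')\|\le(1-\kappa/q)\|v-v'\|$ for all $v,v'$.
So $\Phi$ has a fixed point in $\mathcal B(X)$.
\end{proof}

\begin{thm}\label{onebit}
Let $g\in\mathcal B(X)$ and let $q\ge2$ be an integer.
There are a Borel function $b:X\to\{-1,1\}$ and a flow $t$ with $\|t\|\le3q^4$ such that
\[
g(x)b(x)+\avg{c+t}(x)\le\frac{85}q\qquad\text{for all }x,
\]
where $c(x,y)=1$ if $b(x)\ne b(y)$ and $c(x,y)=0$ otherwise.
\end{thm}
\begin{proof}
Take $v$ from Lemma \ref{relax}, and then $A$ and $B$ from Theorem \ref{bootstrap}.
Let $b=1$ on $A$ and $b=-1$ off $A$, and let $s(x,y)=\theta(v(x)-v(y))$.
Write $b(x)s(x,y)=t_1(x,y)+e(x,y)$, where
\[
t_1(x,y)=\frac{b(x)+b(y)}2\,s(x,y),\qquad e(x,y)=\frac{b(x)-b(y)}2\,s(x,y).
\]
Then $t_1$ is a flow with $\|t_1\|\le1$, and $e$ is symmetric.
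If $b(x)=b(y)$ then $e(x,y)=0$.
If $b(x)\neq b(y)$ then $e(x,y)\ge-1$, and $e(x,y)=1$ unless $(x,y)$ is a close call.
Thus $e\ge c-2\cdot\one_B$.

By Theorem \ref{bootstrap}(i) we have $bv\ge-1$.
Multiplying \eqref{equation} by $b(x)$ therefore gives $gb+\avg{t_1+e}\le1/q$, and so
\[
gb+\avg{c+t_1}\le 1/q+2\avg{\one_B}.
\]
By Theorem \ref{bootstrap}(ii) and Lemma \ref{duality} there is a flow $t_2$ with $\|t_2\|\le q^4$ and $\avg{\one_B+t_2}\le42/q$.
Let $t=t_1+2t_2$.
\end{proof}

The constants in Theorem \ref{onebit} depend on neither $p$ nor $g$. This will allow us to change both after every bit.

\section{Main result}

Recall that a \emph{martingale} is a function $d:2^{<\omega}\to[0,\infty)$ with $d(\sigma)=(d(\sigma0)+d(\sigma1))/2$.
We first record a standard fact.

\begin{lem}\label{martingale}
Let $N\subseteq X\times2^\omega$ be a Borel set whose sections $N_x$ are all null.
There are martingales $d_x$, with each $d_x(\sigma)$ Borel in $x$, such that $d_x(\emptyset)\le1/4$ and $\sup_n d_x(z\restrict n)=\infty$ for all $z\in N_x$.
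\end{lem}
\begin{proof}
The measure of the section of a Borel set at $x$ is a Borel function of $x$ \cite[17.25]{Kechris}.
Call a Borel set $G\subseteq X\times2^\omega$ \emph{regular} if for each $\eps>0$ there are Borel sets $C\subseteq G\subseteq U$ with each $C_x$ closed, each $U_x$ open, and $\mu(U_x\setminus C_x)\le\eps$.
Products of Borel sets with clopen sets are regular, and so are complements of regular sets.

Countable unions of regular sets $G^j$ are regular too.
Choose $C^j\subseteq G^j\subseteq U^j$ with error $\eps2^{-j-2}$ and let $U=\bigcup_jU^j$.
Let $C_x$ be the shortest finite union $C^0_x\cup\dots\cup C^J_x$ whose measure is within $\eps/2$ of that of $\bigcup_jC^j_x$.

Hence all Borel sets are regular, and there are Borel sets $V^k\supseteq N$ with open sections of measure at most $2^{-k-3}$.
Let $d_x(\sigma)=\sum_k 2^{|\sigma|}\mu(V^k_x\cap[\sigma])$.
\end{proof}

\begin{thm}\label{main}
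Let $E$ be a countable Borel equivalence relation on $X$, and let $N\subseteq X\times 2^\omega$ be a Borel set whose sections are all null.
There is a Borel function $f:X\to2^\omega$ such that $f(x)\notin N_x$ for all $x$, and
\[
\sum_{n\in f(x)\triangle f(y)}\frac{1}{(n+2)^{9/10}\log^2(n+2)}<\infty\qquad\text{whenever }x\mathrel E y .
\]
\end{thm}
\begin{proof}
Let
\[
q_n=\bigl\lceil (n+2)^{1/10}\bigr\rceil,\qquad \lambda_n=\frac{\eps}{(n+2)^{9/10}\log^2(n+2)} .
\]
Both $\sum_n\lambda_n/q_n$ and $\sum_n\lambda_n^2q_n^8$ converge, by comparison with $\sum_{n\ge 2} 1/(n\log^2n)$.
Choose $\eps>0$ so small that
\[
\sum_n 85\lambda_n/q_n\le1/2\qquad\text{and}\qquad 3\lambda_nq_n^4\le1/2\quad\text{for all }n .
\]
Take $d_x$ from Lemma \ref{martingale}.

By recursion on $n$ we define Borel functions $x\mapsto f(x)\restrict n$ and Borel weights $p_n(x,y)>0$, for distinct $E$-equivalent $x$ and $y$.
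We maintain the inequality
\begin{equation}\label{budget}
d_x(f(x)\restrict n)+\sum_{y\ne x}p_n(x,y)\ \le\ \frac12+\sum_{i<n}\frac{85\lambda_i}{q_i}\ \le\ 1\qquad\text{for all }x.
\end{equation}
To start, let $p_0(x,y)=2^{-i-3}$, where $i$ is least with $\varphi_i(x)=y$.

Suppose \eqref{budget} holds for $n$.
Extend $p_n$ to a kernel by putting the remaining mass on the diagonal.
With $\sigma=f(x)\restrict n$, let
\[
g_n(x)=\frac{d_x(\sigma1)-d_x(\sigma0)}{2\lambda_n}.
\]
By \eqref{budget}, $|g_n|\le1/\lambda_n$.
Apply Theorem \ref{onebit} to this kernel, $g_n$ and $q_n$, obtaining $b_n$, $c_n$ and $t_n$.
Let $f(x)(n)=1$ if $b_n(x)=1$ and $f(x)(n)=0$ otherwise. For $x\ne y$ let
\[
p_{n+1}(x,y)=p_n(x,y)\bigl(1+\lambda_nc_n(x,y)+\lambda_nt_n(x,y)\bigr).
\]
These weights are positive because $\lambda_n\|t_n\|\le1/2$.
Since $c_n$ and $t_n$ vanish on the diagonal, the left side of \eqref{budget} changes by exactly
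\[
\lambda_n\bigl(g_n(x)b_n(x)+\avg{c_n+t_n}(x)\bigr)\le 85\lambda_n/q_n .
\]
So \eqref{budget} holds for $n+1$, which completes the construction.

By \eqref{budget} the martingale $d_x$ is bounded along $f(x)$. Hence $f(x)\notin N_x$.

Now fix distinct $x\mathrel Ey$.
Let $\pi_n=p_n(x,y)p_n(y,x)$, and abbreviate $c_n(x,y)$ and $t_n(x,y)$ by $c_n$ and $t_n$.
Reversing the pair preserves $c_n$ and negates $t_n$, so
\[
\frac{\pi_{n+1}}{\pi_n}=(1+\lambda_nc_n)^2-\lambda_n^2t_n^2\ \ge\ (1+\lambda_nc_n)\bigl(1-9\lambda_n^2q_n^8\bigr).
\]
We have $\pi_0>0$ and $\prod_n(1-9\lambda_n^2q_n^8)>0$, while $\pi_n\le1$ by \eqref{budget}.
Therefore $\prod_n(1+\lambda_nc_n)<\infty$, that is, $\sum_n\lambda_nc_n<\infty$.
Since $c_n=1$ exactly when $n\in f(x)\triangle f(y)$, we are done.
\end{proof}

\begin{thm}\label{turing}
There is a Borel function $f:2^\omega\to2^\omega$ such that
\begin{enumerate}[(i)]
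\item $f(x)$ is $x$-random for every $x$;
\item if $x\equiv_\T y$ then $f(x)\mathrel{E_2}f(y)$, and $f(x)$ and $f(y)$ differ in $O(n^{9/10}\log^2n)$ of their first $n$ bits;
\item for each $E_2$-invariant Borel set $S$, the set $f^{-1}(S)$ contains a cone if and only if $\mu(S)=1$.
\end{enumerate}
In particular, Martin measure is not $E_2$-ergodic.
\end{thm}
\begin{proof}
Apply Theorem \ref{main} to $\equiv_\T$, with $N_x$ the set of reals that are not $x$-random. This gives (i).
The weights in Theorem \ref{main} are decreasing and eventually exceed $1/(n+1)$, which gives (ii).

For every null set $Z$ there is an $a$ such that $Z$ contains no $a$-random real.
By (i), $f(x)\notin Z$ for all $x\ge_\T a$.
An $E_2$-invariant Borel set is null or conull by Kolmogorov's zero-one law, and any two cones intersect, so (iii) follows.
Finally each $E_2$-class is null, since $\sum_{n\in z}1/(n+1)$ diverges for almost every $z$.
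So no cone is mapped into a single class.
\end{proof}

\section{Lowering the exponent}\label{lowering}

We have not tried to optimize the exponent $9/10$.
A majority vote shows, however, that it cannot be brought below $1/2$ without refuting Martin's conjecture.

\begin{thm}\label{half}
The following are equivalent.
\begin{enumerate}[(i)]
\item Question \ref{question} has a positive answer.
\item There is a Borel function $f$ such that $f(x)$ is always $x$-random, and $f(x)$ and $f(y)$ differ in $O(\sqrt n/\log^3n)$ of their first $n$ bits whenever $x\equiv_\T y$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (i) implies (ii). Let $f$ be as in (ii).
Cut $\omega$ into consecutive intervals $I_k$ of length $3^k$, and let
\[
s_k(z)=\sum_{n\in I_k}(2z(n)-1),\qquad H(z)=\{k: s_k(z)>0\}.
\]
The map $H$ is computable, and it preserves $\mu$ because each $I_k$ has odd length.
Hence $H(f(x))$ is $x$-random.

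The function $s_k$ takes only odd values, each with probability at most $3^{-k/2}$. So for $k\ge1$,
\[
\mu\{z:|s_k(z)|\le3^{k/2}/k^2\}\le k^{-2}+3^{-k/2}.
\]
These sets form a Solovay test, and thus $|s_k(f(x))|>3^{k/2}/k^2$ for all large $k$.
If $x\equiv_\T y$ then (ii) gives
\[
|s_k(f(x))-s_k(f(y))|=O(3^{k/2}/k^3).
\]
So $s_k(f(x))$ and $s_k(f(y))$ have the same sign for all large $k$, and $H\circ f$ is as required in Question \ref{question}.
\end{proof}

\section{Random slices}\label{slices}

The function of Theorem \ref{turing} is not constant modulo $E_2$ on any cone.
Nevertheless it does not respond to random bits added to its argument.

\begin{pro}
Let $f$ be a Borel homomorphism from $\equiv_\T$ to $E_2$ and let $a\in2^\omega$.
Then $f(a\oplus z)$ lies in a single $E_2$-class for almost all $z$.
\end{pro}
\begin{proof}
Identify $\omega$ computably with the free group on generators $\gamma_1,\gamma_2$.
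The shift action of this group on $2^\omega$ preserves $\mu$ and Turing degrees.
It also has spectral gap, like the Bernoulli shift of any nonamenable group (see \cite{KT}).
That is, there is a constant $C$ such that
\[
\iint|\psi(z)-\psi(z')|^2\,d\mu(z)\,d\mu(z')\le C\sum_{i=1}^2\int|\psi(z)-\psi(\gamma_iz)|^2\,d\mu(z)
\]
for all $\psi\in L^2(\mu)$.
By summing over coordinates, the same holds for $\psi$ with values in a Euclidean space.

For $m<n$ let
\[
k_{m,n}(w,w')=\exp\Bigl(-\sum_{m\le j<n}\frac{|w(j)-w'(j)|}{j+1}\Bigr).
\]
Choose unit vectors $e_{j,0},e_{j,1}\in\mathbb R^2$ with inner product $\exp(-1/(j+1))$, and let $\xi(w)=\bigotimes_{m\le j<n}e_{j,w(j)}$.
Then $|\xi(w)-\xi(w')|^2=2-2k_{m,n}(w,w')$.
With $F(z)=f(a\oplus z)$ and $\psi=\xi\circ F$ we obtain
\[
\iint\bigl(1-k_{m,n}(F(z),F(z'))\bigr)\,d\mu\,d\mu\le C\sum_{i=1}^2\int\bigl(1-k_{m,n}(F(z),F(\gamma_iz))\bigr)\,d\mu .
\]
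As $n\to\infty$ and then $m\to\infty$, the function $k_{m,n}$ tends pointwise to the indicator function of $E_2$.
Since $F(z)\mathrel{E_2}F(\gamma_iz)$, the right side tends to $0$.
So $F(z)\mathrel{E_2}F(z')$ for almost all pairs $(z,z')$, and Fubini's theorem finishes the proof.
\end{proof}

\end{document}
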